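# Lagrangians and Emergent Symmetries from Brane Monodromy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckman, Tachikawa, Vafa and Wecht obtained $\mathcal N=1$ SCFTs from D3-branes probing tilted seven-branes, and computed their central charges assuming that no symmetry emerges apart from those of free fields. We show that this assumption conflicts with the $a$-theorem. We then propose gauge theory duals for the $E_8$ probe with a Jordan block of size three, four or five. The gauge groups are $SU(3)^2$, $SU(2)\times SU(3)$ and $SU(2)^2$. The duals exhibit emergent symmetries, which change the central charges and remove the conflict. For $N$ D3-branes at an $E_8$ point with $S_5$ monodromy we propose a $USp(2N)^2$ dual. Its anomalies agree with those of the probe for every $N$, and its full superconformal index agrees exactly at large $N$.

## 1 Introduction

A D3-brane on a flat E-type seven-brane realizes a Minahan–Nemeschansky theory [2]. Heckman, Tachikawa, Vafa and Wecht (HTVW) argued that tilting the seven-brane with a nilpotent Higgs field drives this theory to a new $\mathcal N=1$ fixed point [1]. Their analysis was applied to F-theory GUTs in [3] and extended to all nilpotent orbits in [4]. Related deformations can enhance supersymmetry [5]. These works use $a$-maximization and allow an accidental symmetry only when an operator reaches the unitarity bound [6].

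That assumption is difficult to test without a Lagrangian. Lagrangians for the undeformed $E_6$ theory appear in [7]. Benvenuti has recently proposed Lagrangians for $E_7$ and $E_8$, the latter with gauge group $SU(7)\times USp(4)\times SU(2)$ [8]. Their higher-rank extensions [9] are not the theories of several D3-branes, and we know of no Lagrangian for more than one D3-brane at an $E_8$ point.

This paper has four results.

1. The central charges obtained by the method of [1] violate the $a$-theorem [10] along a flow from the $E_8$ theory with a $4\times4$ Jordan block.
2. We give small gauge theory duals for the $E_8$ probe with a Jordan block of size $n=3,4,5$, with or without monodromy.
3. In each dual at least one superpotential term is irrelevant, so extra $U(1)$ symmetries emerge. We compute the corrected central charges, which obey the $a$-theorem.
4. We extend the $n=5$ dual with monodromy to any number of D3-branes.

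The first result does not use the dualities. The dualities themselves are conjectures, as is usual for infrared dualities. We test them by exact computations of anomalies, chiral operators, the $\mathcal N=1$ curve, the Higgs branch spectrum and the large $N$ index. The corrected central charges are conditional on the dualities and on the absence of still further symmetries.

Section 2 reviews the probe theories and derives the conflict. Section 3 treats $E_7$ as a warm-up. Section 4 presents and tests the $E_8$ duals, and section 5 finds their fixed points. Section 6 concerns several D3-branes, section 7 the visible sector, and section 8 concludes. The indices are computed in Appendix A.

## 2 Preliminaries

### 2.1 The probe theories

The rank one $E_6,E_7,E_8$ theories have a Coulomb branch operator $Z$ of dimension $\Delta=3,4,6$ and a moment map $\mathcal O$. We deform them by
$$\delta W=\mathrm{Tr}(\phi\cdot\mathcal O),$$
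where $\phi$ is a nilpotent Jordan block $J_n$. This block defines an $SU(2)$ with Cartan generator $T_3$. From each spin $s$ multiplet in the adjoint, only the highest component $\mathcal O_s$ remains in the chiral ring [16]. *Maximal monodromy* means adding two chiral fields with couplings $Z_1\mathcal O_{n-1}+Z_2\mathcal O_{n-2}$, where these $\mathcal O_s$ lie in the adjoint of $SU(n)$.

The trial R-symmetry is
$$R=(2-t)I_3+\tfrac t2R_{\mathcal N=2}+M,\qquad M=-tT_3+m .$$
Here $m$ lies in the Cartan subalgebra of the unbroken flavor group, and roots have length squared two. Then $R(Z)=\Delta t$, and at $m=0$ we have $R(\mathcal O_s)=2-(s+1)t$. The $\mathcal N=2$ anomaly relations give
$$\mathrm{Tr}R=24(a-c)t,\qquad \mathrm{Tr}R^3=12(2a-c)\,t\left(1-\tfrac t2\right)^2+6(a-c)t^3-\tfrac32kt|M|^2, \tag{2.1}$$
where $a,c,k$ are the ultraviolet central charges. At rank one this becomes
$$\mathrm{Tr}R=-(6\Delta-7)t,\qquad \mathrm{Tr}R^3=3(2\Delta-1)(t-t^2)+\left(1-\tfrac32\Delta r\right)t^3-3\Delta t|m|^2, \tag{2.2}$$
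with $r=(n^3-n)/6$. We write $\mathcal A=3\,\mathrm{Tr}R^3-\mathrm{Tr}R$, so the trial central charge is $3\mathcal A/32$. At $m=0$,
$$\mathcal A_{E_8}=128t-99t^2+(3-27r)t^3,\qquad \mathcal A_{E_7}=80t-63t^2+(3-18r)t^3. \tag{2.3}$$

### 2.2 A conflict with the $a$-theorem

Start from $E_8$ with $\phi=J_n$, and add a small entry $\epsilon$ in position $(2,1)$. This is a relevant deformation, of R-charge $2-2t$. The new matrix has characteristic polynomial $\lambda^{n-2}(\lambda^2-\epsilon)$ and a one-dimensional kernel. It is therefore conjugate to
$$\mathrm{diag}(\sqrt\epsilon,-\sqrt\epsilon)\oplus J_{n-2}.$$
The first summand is an $\mathcal N=2$ mass that leads to the $E_7$ theory, and the second lies in $E_7$. Complexified flavor rotations change only D-terms. In the appropriate vacuum we thus have a flow
$$(E_8,J_n)\longrightarrow(E_7,J_{n-2}). \tag{2.4}$$
HTVW use this same flow for $n=3$.

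Now take $n=4$. For $r=10$, the maximum of $\mathcal A_{E_8}$ is at $t\simeq0.2948$. For $r=1$, the maximum of $\mathcal A_{E_7}$ is at $t=8/15$. The central charges are
$$a(E_8,J_4)\simeq2.090,\qquad a(E_7,J_2)=\tfrac{158}{75}\simeq2.107 . \tag{2.5}$$
So $a$ would increase along the flow. In both theories $Z$ and all the $\mathcal O_s$ lie above the unitarity bound, so the usual correction does not apply.

At least one of the values in (2.5) must be wrong. An accidental symmetry enlarges the domain of maximization and is expected to raise $a$, which points to the $E_8$ value.

### 2.3 The conifold

The geometry suggests where to look for a Lagrangian. For $n=5$ with maximal monodromy, the curve is [1]
$$y^2=x^3+b_0z^5+b_4zx^2+b_5xy,$$
where $b_5$ and $b_4$ are coordinates on the seven-brane. Completing the square gives
$$y^2=x^3+\tfrac14Ux^2+b_0z^5,\qquad U=b_5^2+4b_4z . \tag{2.6}$$
At small $b_0$ this is a type IIB orientifold of the conifold $\zeta^2=U$ [14]. The conifold quiver was used in [15] to study D-instantons at such a point.

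D3-branes on this orientifold have gauge group $USp(2N)^2$ and two bifundamentals [13]. For $N=1$ this is the $SU(2)^2$ model of [11], whose flavored versions were used as seven-brane probes in [12]. What remains is to find the flavors and the superpotential.

## 3 Probing an $E_7$ Singularity

We begin with a case in which the dual follows from a known Lagrangian.

One of Benvenuti's proposals for the $E_7$ theory [8] has gauge group $SU(3)_L\times SU(3)_R$ and two fields $\Phi,\hat\Phi$ in the $(\mathbf3,\mathbf3)$. Each node has seven antifundamentals $Q$ and one fundamental $C$. With singlets $P$, the superpotential is
$$W=\epsilon_L\epsilon_R\Phi\hat\Phi^2+\sum_{i=1}^7\left(Q_L^i\Phi Q_{R,i}+P_{L,i}\,C_LQ_L^i+P_R^i\,C_RQ_{R,i}\right). \tag{3.1}$$
The $P$'s are the moment maps that complete the manifest $U(7)$ to $SU(8)\subset E_7$. The roots of $P_{L,6}$ and $P_R^5$ have inner product $-1$. Hence
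$$\delta W=P_{L,6}+P_R^5 \tag{3.2}$$
is the deformation by $J_3$. (The deformation with equal flavor indices, an $\mathcal N=2$ mass, is studied in [8].)

The F-terms of the $P$'s give vevs to $C_LQ_L^6$ and $C_RQ_{R,5}$, which break each $SU(3)$ to $SU(2)$. Align the vevs with the third color. The other F-terms of the $P$'s then remove the third components of the remaining $Q$'s. Write
$$\Phi=\begin{pmatrix}A_1&u\\ v&B_2\end{pmatrix},\qquad \hat\Phi=\begin{pmatrix}A_2&\hat u\\ \hat v&B_1\end{pmatrix},\qquad \det(\lambda A_1+A_2)=z\lambda^2+z_1\lambda+z_2 .$$
The doublet parts of $Q_L^5$ and $Q_{R,6}$ are Lagrange multipliers that set $u=v=0$. Up to normalization, the first term of (3.1) becomes
$$\partial_\lambda\det(\hat\Phi+\lambda\Phi)\big|_{\lambda=0}=B_1z_1+B_2z_2-\hat v\,\mathrm{adj}(A_1)\,\hat u .$$
The pair $(\hat u,\hat v)$ is one more flavor coupled to $A_1$. After relabeling, we have an $SU(2)^2$ theory with
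$$W=\sum_{i=1}^6Q_L^iA_1Q_{R,i}+B_1z_1+B_2z_2 . \tag{3.3}$$

The whole commutant $SU(6)$ of $J_3$ is now manifest. Anomaly cancellation gives $R(A_1)=2t$, $R(A_2)=t$ and $R(Q)=1-t$. These charges identify $z=Z$, $B_1=\mathcal O_2$ and $B_2=\mathcal O_1$. Monodromy adds the mass terms $Z_1B_1+Z_2B_2$. Its only effect is to delete the $B$'s and to identify $Z_i$ with $-z_i$.

## 4 Probing an $E_8$ Singularity

### 4.1 Nilpotent mass deformations

Keep the fields of (3.1), and rename the seventh flavor $X_L,X_R$ and its singlets $P'_L,P'_R$. Remove the coupling $X_L\Phi X_R$, and call the remaining superpotential $W_0$. Define
$$V_L=\det(X_L\Phi,\;X_L\hat\Phi,\;C_R),\qquad V_R=\det(\Phi X_R,\;\hat\Phi X_R,\;C_L).$$

**We propose that the $E_8$ theory deformed by $J_3$ is dual to the $SU(3)^2$ theory with**
$$W=W_0+V_L+V_R . \tag{4.1}$$

Table 1 gives the general anomaly-free R-symmetry of $W_0$.

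| Field | Components | R-charge |
|---|---|---|
| $\Phi$ | 9 | $w+t$ |
| $\hat\Phi$ | 9 | $w$ |
| $Q_L^i,\ Q_{R,i}$ | 18 each | $w\pm(\mu_i+\nu)$ |
| $X_L,\ X_R$ | 3 each | $w-\delta\mp(2\nu+\eta)$ |
| $C_L,\ C_R$ | 3 each | $t+\delta-w\mp(4\nu-\eta)$ |
| $P_{L,i},\ P_R^i$ | 6 each | $2-t-\delta\mp(\mu_i-3\nu+\eta)$ |
| $P'_L,\ P'_R$ | 1 each | $2-t\pm6\nu$ |

*Table 1. Here $w=(2-t)/3$ and $\sum_{i=1}^6\mu_i=0$. Upper signs refer to $L$.*

Summing over these fields and the sixteen gauginos gives
$$\begin{aligned}\mathrm{Tr}R&=-17t-12\delta,\\ \mathrm{Tr}R^3&=21t-21t^2+t^3+6\delta(2-2t-t^2)-18t\delta^2-12\delta^3\\&\quad-18(t+2\delta)\eta^2-6(2t+\delta)|m|^2,\end{aligned} \tag{4.2}$$
where $|m|^2=\sum\mu_i^2+18\nu^2$. This is the norm of the element $(\mu_i+\nu,-2\nu,-2\nu,-2\nu)$ of $\mathfrak{su}(9)\subset\mathfrak e_8$. The two new terms have
$$R(V_{L,R})=2+t-\delta\mp3\eta . \tag{4.3}$$
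They preserve the R-symmetry only when $\delta=t$ and $\eta=0$. In that case (4.2) reduces to
$$\mathrm{Tr}R=-29t,\qquad\mathrm{Tr}R^3=33t-33t^2-35t^3-18t|m|^2 .$$
This equals (2.2) with $\Delta=6$ and $r=4$. The anomalies therefore match for the full Cartan subalgebra of the $E_6$ that commutes with $J_3$.

The surviving moment maps form a $\mathbf{78}$ with $s=0$, a $\mathbf{27}+\overline{\mathbf{27}}$ with $s=1$, and singlets with $s=1,2$. All of them appear, with the correct charges at $\delta=t$ and $\eta=0$:

- The $\mathbf{78}=36+20+20+1+1$ consists of $Q_L\hat\Phi Q_R$, $Q_L^3$, $Q_R^3$, $P'_L$ and $P'_R$. The F-term of $\Phi$ relates $\det\hat\Phi$ to the trace of the first.
- The $\mathbf{27}=15+6+6$ consists of $Q_L^2X_L$, $X_L\hat\Phi Q_R$ and $P_L$. Exchanging $L$ and $R$ gives the $\overline{\mathbf{27}}$.
- The singlets are $\mathcal O_1=X_L\Phi X_R$ and $\mathcal O_2=X_L\hat\Phi X_R$.

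The Coulomb branch operator is $Z=\epsilon_L\epsilon_RC_LC_R\Phi^2$, with charge $4t+2\delta=6t$.

Adding $\mathcal O_1$ to (4.1) restores (3.1), where the $V$'s have charge $2+t$ and are irrelevant. This reproduces the flow (2.4) to the $\mathcal N=2$ $E_7$ theory.

To lengthen the Jordan block, we add components of the $\mathbf{27}$ and $\overline{\mathbf{27}}$. Adding $P_{L,6}$ gives $J_4$ and Higgses the gauge group to $SU(2)\times SU(3)$. The root of $P_R^5$ is orthogonal to that of $P_{L,6}$ and attaches to the other end of the block, so adding both gives $J_5$. The computation of section 3 applies unchanged and yields an $SU(2)^2$ theory with
$$W=\sum_{i=1}^5Q_L^iA_1Q_{R,i}+V_L+V_R+B_1z_1+B_2z_2, \tag{4.4}$$
where now $V_L=\det(X_LA_1,X_LA_2)$ and $V_R=\det(A_1X_R,A_2X_R)$. The charges are
$$R(A_1)=2t+\delta,\quad R(A_2)=t+\delta,\quad R(Q)=1-t-\tfrac\delta2,\quad R(X)=1-t-\tfrac{3\delta}2 . \tag{4.5}$$

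The flavor group $SU(5)_{\rm GUT}$ is manifest. Under $SU(5)_{\rm GUT}\times SU(5)_\perp$,
$$\mathbf{248}=(\mathbf{24},\mathbf1)+(\mathbf1,\mathbf{24})+\left[(\mathbf{10},\mathbf5)+(\bar{\mathbf5},\mathbf{10})+\text{c.c.}\right].$$
The $\mathbf5_\perp$ has spin 2, the $\mathbf{10}_\perp$ has spins 1 and 3, and the $\mathbf{24}_\perp$ has spins 1 through 4. Table 2 accounts for all 68 surviving operators.

| $SU(5)_{\rm GUT}$ | $s$ | Operator | R-charge |
|---|---|---|---|
| $\mathbf{24}$ | 0 | $Q_LA_2Q_R$ | $2-t$ |
| $\mathbf5,\bar{\mathbf5}$ | 1 | $Q_LA_2X_R,\ X_LA_2Q_R$ | $2-t-\delta$ |
| $\mathbf{10},\overline{\mathbf{10}}$ | 2 | $Q_LQ_L,\ Q_RQ_R$ | $2-2t-\delta$ |
| $\mathbf5,\bar{\mathbf5}$ | 3 | $Q_LX_L,\ Q_RX_R$ | $2-2t-2\delta$ |
| $\mathbf1$ | 1, 2, 3, 4 | $X_LA_1X_R,\ X_LA_2X_R,\ B_2,\ B_1$ | $2-(s-1)t-2\delta$ |

*Table 2. At $\delta=t$ each charge equals $2-(s+1)t$. The F-term of $A_1$ removes the trace of $Q_LA_2Q_R$.*

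### 4.2 Maximal monodromy and the $\mathcal N=1$ curve

As in section 3, monodromy deletes the $B$'s. The proposed dual of a D3-brane at an $E_8$ point with $S_5$ monodromy is therefore $SU(2)^2$ with two bifundamentals, six doublets at each node, no singlets, and
$$W=\sum_{i=1}^5Q_L^iA_1Q_{R,i}+V_L+V_R . \tag{4.6}$$

Its Coulomb branch has coordinates $z,z_1,z_2$. We find the curve by the holomorphy argument of [11], taking the Weierstrass coefficients $f,g$ to be polynomials in the moduli.

The shift $A_2\to A_2+cA_1$ preserves (4.6) and has unit Jacobian. So $f$ and $g$ depend only on its invariants, which are $z$ and $U=z_1^2-4zz_2$. These have weights 6 and 10 in units of $t$.

In the weakly coupled region of large $U$ we have $f\sim U^2$ and $g\sim U^3$, and the leading term of the discriminant cancels [11]. Hence $f$ and $g$ have weights 20 and 30. The only monomial of weight 20 is $U^2$, and the only ones of weight 30 are $U^3$ and $z^5$. After shifting and rescaling $x$, the curve is
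$$y^2=x^3+\tfrac14Ux^2+b_0z^5 .$$
This is (2.6), with $b_5=z_1$ and $b_4=-z_2$. Its discriminant contains the factor $z^5$, as the five flavors that become massless at $\det A_1=0$ require.

If either $V$ is removed, a charged field stays massless on the whole branch, and then $b_0=0$. The two terms $V_{L,R}$ are thus responsible for the $z^5$ term of the $E_8$ singularity.

### 4.3 The Higgs branch

We next compare the two descriptions of (4.6) in a vacuum where both can be solved. Set $\delta=t$, and give $Q_L^i$ and $Q_{R,i}$ the additional charges $\pm m_i$, with $\sum m_i=0$. Let $a\in\{4,5\}$ and $j\in\{1,2,3\}$. A vev for $Q_L^4Q_L^5$ imposes $m_4+m_5=3t-2$.

In the gauge theory, $SU(2)_L$ is broken and $Q_L^aA_1$ pairs up with $Q_{R,a}$. The group $SU(2)_R$ is left with the six doublets $Y^a=Q_L^aA_2$, $Q_{R,j}$ and $X_R$. It confines into fifteen mesons [17]. There are 24 light fields in all:
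$$\begin{array}{ll|ll}Q_L^4Q_L^5&0&Y^4Y^5&4t\\ Q_L^aQ_L^j&2-3t+m_a+m_j&Y^aQ_{R,j}&2-t+m_a-m_j\\ Q_L^aX_L&2-4t+m_a&Y^aX_R&2-2t+m_a\\ \epsilon^{jkl}Q_{R,k}Q_{R,l}&m_j&Q_{R,j}X_R&2-4t-m_j\end{array} \tag{4.7}$$

In the $E_8$ theory, the vev lies along a root $\theta$ of the $(\mathbf{10},\mathbf5)$ with $s=2$. It leaves 29 free hypermultiplets. Two of their 58 chiral fields have charges $0$ and $2-t$. The other 56 have charges $2-t+\beta\cdot M$, where $\beta$ runs over the roots with $\beta\cdot\theta=1$:
$$\begin{array}{ll}(\mathbf{24},\mathbf1):&2-t+m_a-m_j\\(\mathbf1,\mathbf{24}):&2-kt,\quad k=2,3,4,5\\(\mathbf{10},\mathbf5):&2-3t+m_a+m_j,\ \text{ and }\ kt,\quad k=1,2,3,4\\(\bar{\mathbf5},\mathbf{10}):&2-kt-m_j,\quad k=1,2,3,4\\(\overline{\mathbf{10}},\bar{\mathbf5}):&kt+m_j,\quad k=0,1,2,3\\(\mathbf5,\overline{\mathbf{10}}):&2-kt+m_a,\quad k=0,1,2,2,3,4\end{array}$$
We also have $Z_1$ and $Z_2$, with charges $5t$ and $4t$.

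Now remove the pairs whose charges add to 2, since these admit mass terms and cancel in the index. In the last row such pairs have $k+k'=3$. What remains is exactly (4.7). The two indices therefore have the same residue at this Higgs branch pole, as a function of all remaining fugacities.

## 5 Central Charges and $a$-Maximization

So far we have used only the symmetries preserved by the full superpotential. We must still ask whether $V_L$ and $V_R$ survive in the infrared. To decide this, we maximize over the larger family of Table 1. From (4.2),
$$\begin{aligned}\mathcal A&=F(t,\delta)-54(t+2\delta)\eta^2-18(2t+\delta)|m|^2,\\ F&=80t-63t^2+3t^3+\delta(48-36t-18t^2)-54t\delta^2-36\delta^3 .\end{aligned}$$

**The case $n=3$.** The exchange of $L$ and $R$ sets $m=\eta=0$, so
$$\mathcal A_3=F. \tag{5.1}$$

**The case $n=5$.** Again $\eta=0$. The terms (3.2) require $3\nu-\mu_6=\mu_5-3\nu=t+\delta$. The smallest $|m|^2$ compatible with this is $2(t+\delta)^2$, so
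$$\mathcal A_5=F-36(2t+\delta)(t+\delta)^2 . \tag{5.2}$$

**The case $n=4$.** The constraint is $3\nu-\mu_6=t+\delta+\eta$, and the smallest $|m|^2$ is $\frac34(t+\delta+\eta)^2$. With neither $V$ present, the maximum is at $(t,\delta,\eta)\simeq(0.389,0.213,-0.140)$. There $R(V_R)\simeq1.75$, so $V_R$ is relevant. Imposing it sets $\eta=(\delta-t)/3$, which gives
$$\mathcal A_4=F-18(t+2\delta)(t^2+t\delta+\delta^2). \tag{5.3}$$
On this locus $\partial_\eta\mathcal A=-54\delta(t+2\delta)<0$. Without $V_R$, maximization would therefore push its charge below 2. This sign is unaffected by adding monodromy.

In all three cases the singlets have $R(\mathcal O_s)=2-(s-1)t-2\delta$, with $\mathcal O_3=P_R^6$ for $n=4$. Monodromy adds $3(R-1)^3-(R-1)$ to $\mathcal A_n$ for each of
$$R(Z_1)=(n-2)t+2\delta,\qquad R(Z_2)=(n-3)t+2\delta .$$
For $n=3$ the coupling of $Z_2$ is irrelevant, because $2\delta<2/3$, and we count $Z_2$ as a free field.

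On the line $\delta=t$, each $\mathcal A_n$ reduces to $\mathcal A_{E_8}$ in (2.3). The values of [1] are the maxima along this line. They are not maxima in the plane, since $\partial_\delta\mathcal A_n\simeq-3.0,\,-6.4,\,-1.9$ there for $n=3,4,5$. Table 3 gives the solutions of the two quadratic equations $\partial_t\mathcal A=\partial_\delta\mathcal A=0$ at which the Hessian is negative definite.

| $n$ | Monodromy | $t$ | $\delta$ | $a$ | $c$ | $[Z]$ | $[Z_1]$ | $[Z_2]$ |
|---|---|---|---|---|---|---|---|---|
| 3 | none | 0.4769 | 0.3133 | 2.71 (2.69) | 3.45 (3.40) | 3.80 (3.57) | | |
| 4 | none | 0.4305 | 0.1522 | 2.17 (2.09) | 2.74 (2.62) | 3.04 (2.65) | | |
| 5 | none | 0.2959 | 0.1364 | 1.67 (1.66) | 2.09 (2.07) | 2.18 (2.04) | | |
| 3 | maximal | 0.4837 | 0.2919 | 2.72 (2.69) | 3.47 (3.40) | 3.78 (3.50) | 1.60 | 1 |
| 4 | maximal | 0.4289 | 0.1399 | 2.18 (2.09) | 2.75 (2.61) | 2.99 (2.58) | 1.71 | 1.06 |
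| 5 | maximal | 0.2911 | 0.1235 | 1.67 (1.66) | 2.08 (2.05) | 2.12 (1.96) | 1.68 | 1.24 |

*Table 3. Central charges and dimensions at the new fixed points. The values of [1] are in parentheses.*

In every row $\delta<t$. By (4.3), both $V$'s are irrelevant for $n=3,5$, and $V_L$ is irrelevant for $n=4$. **Two $U(1)$ symmetries emerge for $n=3,5$, and one for $n=4$.** They act on the interacting theory, and the chiral operators of section 4.1 all remain above the unitarity bound. This is why the usual test misses them.

By section 4.2, the geometric statement is that $b_0$ flows to zero, although it is needed to describe the moduli space. The idea that a degeneration with larger $a$ can destabilize a candidate fixed point is familiar from chiral ring stability [18].

The conflict of section 2.2 is now resolved. The operator that starts the flow (2.4) has charge $2-2\delta$, so adding it imposes $\delta=0$. Equations (5.1)–(5.3) give
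$$\mathcal A_n(t,0)=80t-63t^2+\{3,\,-15,\,-69\}\,t^3\qquad\text{for }n=3,4,5 .$$
These are exactly the functions $\mathcal A_{E_7}$ for $J_{n-2}$, which is a further test of the duals. Along the three flows, $a$ now decreases:
$$2.71\to2.46,\qquad2.17\to2.11,\qquad1.67\to1.64 .$$

## 6 Several D3-Branes

### 6.1 Anomalies at finite $N$

The rank $N$ $E_8$ theory has an extra $SU(2)$ flavor symmetry that rotates $Z_1$ and $Z_2$. Including the center of mass hypermultiplet, its central charges are [19]
$$a=\tfrac32N^2+\tfrac52N,\quad c=\tfrac32N^2+\tfrac{15}4N,\quad k_{E_8}=12N,\quad k_{SU(2)}=6N^2-5N .$$

For $N\geq2$ the theory contains a dimension three operator in the $(\mathbf2,\mathbf{248})$ [20], the non-abelian counterpart of $Z_i\mathcal O$. A position-dependent $\phi$ couples to this operator as well as to $Z_i\mathcal O$. Write $R(Z_{1,2})=1-\frac t2\pm\ell$. Then $S_5$ monodromy requires these charges to be $5t$ and $4t$, which fixes $t=1/5$ and $\ell=1/10$. Equation (2.1), with the extra term $-3k_{SU(2)}t\ell^2$, gives
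$$\mathrm{Tr}R=-6N,\qquad\mathrm{Tr}R^3=\frac{72N^2+24N}{25}-\frac{18N}5|m|^2 . \tag{6.1}$$

**We propose that the dual is (4.6) with gauge group $USp(2N)^2$ and the conifold superpotential [13] added:**
$$W=\sum_{i=1}^5Q_L^iA_1Q_{R,i}+X_LA_1A_2^TX_L+X_RA_1^TA_2X_R+\mathrm{Tr}\left(A_1A_1^TA_2A_2^T-A_1^TA_1A_2^TA_2\right). \tag{6.2}$$
Transposes and contractions use the symplectic forms. The last term vanishes identically for $N=1$. For $N\geq2$, the superpotential and the gauge anomalies fix
$$R(A_1)=\tfrac35,\quad R(A_2)=\tfrac25,\quad R(Q)=\tfrac7{10},\quad R(X)=\tfrac12 .$$
There are $2N(2N+1)$ gauginos, $4N^2$ components in each $A_i$, $20N$ in the $Q$'s and $4N$ in the $X$'s. Summing their contributions reproduces (6.1) for every $N$. The central charges are
$$a=\frac{9N(36N+37)}{400},\qquad c=\frac{3N(108N+161)}{400}. \tag{6.3}$$
Every gauge-invariant chiral scalar has $R\geq4/5$, so none violates unitarity.

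We should repeat the test of section 5. Drop the two terms containing $X$, and let $\alpha=R(A_1)$ vary. The dropped terms then have charge $5\alpha-1$. The trace $\mathrm{Tr}R$ is independent of $\alpha$, while
$$\mathrm{Tr}R^3=12N^2\alpha(1-\alpha)+2N-\tfrac52N\alpha^3-4N\left(2-\tfrac52\alpha\right)^3 .$$
The derivative of this function is $15N$ at $\alpha=1/2$ and $\frac{12}5N(2-N)$ at $\alpha=3/5$. For $N\geq3$ the maximum lies below $3/5$, so the terms are relevant. For $N=2$ they are marginal, and (6.3) holds whether or not they survive. This mechanism therefore changes the central charges only for a single D3-brane.

### 6.2 Large $N$ limit

At large $N$ we can compare the complete indices. Let $p,q$ be the usual fugacities, and set $\xi=(pq)^{1/10}$ and $D=(1-p)(1-q)$. In Appendix A we compute the index of (6.2), and separately that of the deformed $E_8$ theory from its Kaluza–Klein spectrum. Both are the plethystic exponential of
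$$\begin{aligned}i=\frac{\xi^5}{1-\xi^5}+\frac1D\Bigg[&\frac{\xi^4(1-\xi^5)(1-\xi+\xi^2)}{(1-\xi)(1-\xi^4)}+\frac{\xi^6(\chi_{\mathbf5}+\chi_{\bar{\mathbf5}})}{1-\xi^2}\\&+\frac{\xi^7(\chi_{\mathbf{10}}+\chi_{\overline{\mathbf{10}}})}{1-\xi^4}+\frac{\xi^9(1-\xi)\chi_{\mathbf5}\chi_{\bar{\mathbf5}}}{(1-\xi^4)(1-\xi^5)}\Bigg],\end{aligned} \tag{6.4}$$
where the $\chi$'s are characters of $SU(5)_{\rm GUT}$. The equality holds to all orders in $p$ and $q$. In particular, the gauge theory reproduces the entire tower of $E_8$ adjoints on the seven-brane.

## 7 Coupling to the Visible Sector

Consider one D3-brane with $S_5$ monodromy. By (4.2), the flavor central charge is still $k=2[Z]$. The probe therefore contributes to the running of the GUT coupling like $2.12$ pairs of $\mathbf5+\bar{\mathbf5}$, in place of $1.96$.

There is also a qualitative change. By Tables 2 and 3, the lightest operator in the $\overline{\mathbf{10}}$ has dimension $1.94$, whereas [1] gives $2.02$. Its superpotential coupling to a weakly coupled matter field in the $\mathbf{10}$ is then relevant, where the earlier value made it irrelevant.

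## 8 Conclusions

The standard treatment of nilpotent deformations violates the $a$-theorem for the $E_8$ probe, even though no operator violates unitarity. The duals proposed here trace the failure to emergent symmetries and give corrected central charges. They also describe any number of D3-branes at an $E_8$ point with $S_5$ monodromy by an ordinary quiver gauge theory.

We have not derived (4.1) from the $E_8$ Lagrangian of [8], and a derivation by Seiberg dualities would be valuable. The case $n=2$ lies outside our construction. Blocks with $n\geq6$ are reached by adding operators from Table 2 to (4.4), and we have not determined their fixed points. The same method can be used to re-examine the other entries in the tables of [4] that lie downstream of $J_3$.

## Appendix A: Large $N$ Indices

**The gauge theory.** A chiral field of fugacity $b$ and character $\chi$ contributes $(b\chi-pq\,\bar\chi/b)/D$ to the single-letter index. A vector multiplet contributes $1-v$, with $v=(1-pq)/D$. The fugacities of $A_1,A_2,Q,X$ are $\xi^3,\xi^2,\xi^{7/2},\xi^{5/2}$.

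At large $N$, the traces of the $k$-th powers of a $USp(2N)$ matrix are independent Gaussians of variance $k$. Their mean is $-1$ for even $k$ and $0$ for odd $k$ [22]. The adjoint character is $\frac12[(\mathrm{Tr}\,g)^2+\mathrm{Tr}\,g^2]$, so the index is a Gaussian integral.

Take sums and differences of the traces of the two nodes. The quadratic form has eigenvalues
$$\lambda_\pm=(1-\xi^5)(1\mp\xi^2)(1\mp\xi^3)/D,$$
and the flavors supply the sources
$$DJ_+=\xi^{7/2}(1-\xi^3)(\chi_{\mathbf5}+\chi_{\bar{\mathbf5}})+2\xi^{5/2}(1-\xi^5),\qquad DJ_-=\xi^{7/2}(1+\xi^3)(\chi_{\mathbf5}-\chi_{\bar{\mathbf5}}).$$
For even $k$, the mean and the term $\mathrm{Tr}\,g^2$ add a source $-v$ at each node, evaluated at the $(k/2)$-th power of the fugacities. Completing the square gives
$$i_{\rm gauge}=\frac L2+\frac{J_+^2}{4\lambda_+}+\frac{J_-^2}{4\lambda_-}+\frac{v^2-vJ_+'}{2\lambda_+'}-\frac12 .$$
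A prime means that all fugacities are squared. The determinant contributes
$$L=\frac{\xi^4}{1-\xi^4}+\frac{2\xi^5}{1-\xi^5}+\frac{\xi^6}{1-\xi^6}-\frac{2p}{1-p}-\frac{2q}{1-q}.$$

Since $\chi_{\mathbf{10}}=\frac12(\chi_{\mathbf5}^2-\chi'_{\mathbf5})$, the flavored terms are those of (6.4). In the remaining terms, substitute $p+q=1+\xi^{10}-D$. They become
$$\frac{\xi^5}{1-\xi^5}+\frac{1-\xi^5}D\left[\frac{\xi^5}{(1-\xi^2)(1-\xi^3)}+\frac{\xi^4(1+\xi^5)(1-\xi+\xi^2)}{(1-\xi^4)(1-\xi^6)}\right].$$
Over the denominator $(1-\xi^4)(1-\xi^6)$, the numerator in the bracket is $\xi^4(1-\xi+\xi^2)(1+\xi+\dots+\xi^5)$. This gives (6.4).

**The $E_8$ theory.** The large $N$ spectrum consists of the $\mathbb Z_6$-invariant supergravity modes on $AdS_5\times S^5$ and the seven-brane vector multiplet [20]. Its index was studied in [21]. We derive the form that we need.

Introduce fugacities with $x_1x_2\xi=pq$, such that $Z_i$ has fugacity $x_i$ and $Z$ has $\xi^6$. Put $K=D(1-x_1)(1-x_2)$. The seven-brane gives one adjoint Higgs branch multiplet for each monomial in $Z_1,Z_2$, and so contributes
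$$(1-\xi)\,x_1x_2\,\chi_{\mathbf{248}}/K .$$

The $k$-th graviton multiplet on $S^5$, counted as in [23], has index
$$1-\frac{(1-x_1)(1-x_2)(1-\xi)}D\sum_{j<k}S_j,\qquad\sum_jS_j\,\omega^j=\frac{(1-\omega p)(1-\omega q)}{(1-\omega x_1)(1-\omega x_2)(1-\omega\xi)} .$$
The $\mathbb Z_6$ combines a rotation of the $z$-plane with a duality rotation so as to preserve the $\mathcal N=2$ supercharges. The corresponding charge of a state is $k$ minus its degree in $x_1,x_2$. Weighting this charge by $\omega$ and summing over $k\geq1$ gives
$$\frac\omega{1-\omega}\left[1-\frac{(1-\xi)(1-x_1/\omega)(1-x_2/\omega)(1-\omega p)(1-\omega q)}{K(1-\omega\xi)}\right].$$
This series starts at $\omega^{-1}$. Its terms of degree at least two come entirely from the pole at $\omega=1/\xi$. Keeping the powers divisible by six and adding the seven-brane, we obtain
$$\begin{aligned}K\,i_{\rm KK}={}&(1-\xi)\left[x_1+x_2-pq+x_1x_2(\chi_{\mathbf{248}}-1+p+q)\right]\\&+\frac{\xi^6}{1-\xi^6}(1-x_1\xi)(1-x_2\xi)\left(1-\frac p\xi\right)\left(1-\frac q\xi\right).\end{aligned} \tag{A.1}$$

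The deformation sets $x_1=\xi^5$ and $x_2=\xi^4$. It also specializes the $SU(5)_\perp$ characters to
$$\chi_{\mathbf5_\perp}=\frac{1-\xi^5}{\xi^2(1-\xi)},\qquad\chi_{\mathbf{10}_\perp}=\frac{(1-\xi^4)(1-\xi^5)}{\xi^3(1-\xi)(1-\xi^2)} .$$
The flavored terms of (6.4) follow directly from the branching of the $\mathbf{248}$, which leaves the remainder $\chi_{\mathbf5_\perp}^2-2$.

With $p+q=1+\xi^{10}-D$, the second line of (A.1) equals $\xi^5(1-\xi^5)[D-(1-\xi)(1-\xi^9)]$. The unflavored part of $K\,i_{\rm KK}$ is then
$$D\,\xi^5(1-\xi^4)+(1-\xi)(1-\xi^5)^2\left[\xi^4+\frac{\xi^5}{(1-\xi)^2}\right].$$
Dividing by $K=D(1-\xi^4)(1-\xi^5)$ gives (6.4) again.
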